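# Nonstabilizerness in boundary-driven XXZ spin chains: Linear growth at every anisotropy and the range of the transport scaling law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the boundary-driven XXZ chain indicate that the stabilizer Rényi entropy grows from the infinite-temperature state as $M_2\sim t^{1/z}$, where $z$ is the exponent of spin transport. We prove where this law holds and where it fails. In the limit of vanishing driving $\mu$, the entropy grows as $t^{1/z}$ if and only if the injected magnetization does, and this growth persists up to times of order $\mu^{-2}$. At any fixed $0<\mu<3/5$, however, $M_2$ grows linearly in time for every anisotropy and every bath coupling. The Kardar-Parisi-Zhang and diffusive laws for $M_2$ are therefore transients, however weak the driving. The proof combines a bound on the counting statistics of injected spin, derived from the conserved energy current, with a lower bound on $M_2$ derived from the second law.

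## I. Introduction

The stabilizer Rényi entropy $M_2$ [1] is one of the few indicators of nonstabilizerness, or magic, that can be evaluated in long spin chains. Sticlet, Dóra, Szombathy, Zaránd, and Moca [2] computed it for an XXZ chain of length $L$, prepared at infinite temperature and coupled at its ends to baths of polarization $\pm\mu$. From data at $0.01\le\mu\le0.05$ they proposed

$$M_2(L,t)\sim L\,f(t/L^z),\qquad f(x)\sim x^{1/z}\quad(x\ll1).\tag{1}$$

Here $z=1$, $3/2$, and $2$ for anisotropy $\Delta<1$, $\Delta=1$, and $\Delta>1$, respectively. They attributed deviations from Eq. (1) to driving above a threshold $\mu^*\approx0.1$. Similar exponents were found numerically for closed chains [3], and hydrodynamic relaxation of $M_2$ was found in charge-conserving random circuits [4]. On the rigorous side, magic has been bounded from above by participation entropies [3] and by the entropy balance of dissipative steady states [5]. We know of no proof of a growth law for $M_2$ in the interacting driven chain.

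In this work we establish two growth laws, one for each order of the limits $\mu\to0$ and $t\to\infty$.

First, we show that at fixed driving $M_2$ is bounded above and below by linear functions of time, for every $\Delta$. Thus Eq. (1) fails whenever $z>1$, and there is no threshold $\mu^*$ below which it is asymptotically valid. The mechanism is related to the ballistic transport of the closed chain at nonzero magnetization [6,7] and to the ballistic heat currents seen under magnetic driving [8]. Here the initial state is unmagnetized, so equilibrium bounds do not apply and a nonlinear argument is needed.

Second, we show that when $\mu\to0$ is taken first, the exponent of $M_2$ equals that of spin injection. This derives the law $M_2\sim t^{1/z}$ from transport alone, without integrability, and gives an explicit time window for it.

Finally, we show that the mean-field magic of Ref. [2] also grows linearly at fixed driving.

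## II. Stabilizer Rényi entropy in open systems

For operators on $n$ qubits let $\tau(A)=2^{-n}\mathrm{Tr}A$, $\langle A,B\rangle=\tau(A^\dagger B)$, and $\|A\|_2^2=\langle A,A\rangle$. The operator norm is $\|A\|$. We expand a state in Pauli strings,

$$\sigma=2^n\rho=\sum_Pc_PP,\qquad c_P=\mathrm{Tr}(\rho P),$$

and put $A_s=\sum_P|c_P|^s$. Following Refs. [1,2],

$$M_2=\log_2(A_2/A_4).\tag{2}$$

For mixed states this quantity can be positive on mixtures of stabilizer states [9]. Our results concern Eq. (2) itself, and we make no claim about distillable magic.

Since $1\le A_4\le A_2$,

$$0\le M_2\ln2\le D,\qquad D:=\ln A_2=\ln\|\sigma\|_2^2.\tag{3}$$

Lower bounds are harder, because a polarized stabilizer state has large $D$ and $M_2=0$. The next result excludes such states on thermodynamic grounds. Let $N=\sum_jZ_j$.

**Proposition 1.** *For every $0<\eta_0<\ln2$ there are an integer $k\ge1$ and a constant $c>0$ with the following property. Let $\Phi$ be a channel on $n$ qubits with $\Phi(e^{\eta N})=e^{\eta N}$ for some $0<\eta\le\eta_0$. Suppose that $\rho=\Phi(2^{-n}\mathbb 1)$ commutes with $N$. Then, for $0<a\le n$,*

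$$2^{-kM_2(\rho)}\le\mathrm{Pr}_\rho(N\le a)+3e^{-ca^2/n}.\tag{4}$$

The idea is that a stabilizer state pays at least $\ln2$ of entropy per unit of magnetization, while the bath supplies only $\eta$. Appendix A gives the proof.

## III. Boundary-driven XXZ spin chain

The Hamiltonian is

$$H=\sum_{j=1}^{L-1}h_j,\qquad h_j=X_jX_{j+1}+Y_jY_{j+1}+\Delta Z_jZ_{j+1}.$$

This corresponds to $J=4$ in Ref. [2], which fixes the unit of time. A bath of polarization $\mu=\tanh\eta$ has jump operators $F=\sqrt{\gamma(1\pm\mu)}\,S^\pm$. Its dissipator $\mathcal D^\mu A=\sum_F(FAF^\dagger-\frac12\{F^\dagger F,A\})$ acts on its site as

$$\mathbb 1\mapsto2\gamma\mu Z,\quad Z\mapsto-2\gamma Z,\quad X\mapsto-\gamma X,\quad Y\mapsto-\gamma Y.\tag{5}$$

The state obeys

$$\dot\sigma=-i[H,\sigma]+\mathcal D_1^{\mu}\sigma+\mathcal D_L^{-\mu}\sigma,\qquad\sigma(0)=\mathbb 1,$$

and the magnetization injected by the left bath is

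$$Q(L,t)=2\gamma\int_0^t\big[\mu-\mathrm{Tr}\,\rho(s)Z_1\big]\,ds.$$

From now on, $c$ and $C$ are positive constants that may change from line to line. They depend only on $\Delta$, $\gamma$, and the bound $\mu_0$ below.

**Theorem 1 (fixed driving).** *Let $\Delta\in\mathbb R$, $\gamma>0$, and $0<\mu_0<3/5$. For all $0<\mu\le\mu_0$, $t\ge1$, and $L\ge Ct$,*

$$c\mu^6t-C\le M_2(L,t)\le\frac{2\gamma}{\ln2}\,\mu^2t,\tag{6}$$

$$Q(L,t)\ge c\mu^3t-C/\mu.\tag{7}$$

At $t=L/C$, Eq. (6) keeps $M_2/L$ bounded away from zero as $L\to\infty$. For $z>1$, Eq. (1) would give $M_2/L\to0$ at the same times. The scaling form therefore cannot hold at fixed $\mu$.

For the second result, let $M_2(t)$ and $Q(t)$ denote the limits $L\to\infty$, and define

$$q(t)=\lim_{\mu\to0}\frac{Q(t)}{\mu},\qquad b(t)=\frac{\ln2}{2}\lim_{\mu\to0}\frac{M_2(t)}{\mu^2}.$$

We write $f\asymp g$ if $f/g$ stays between two positive constants at large $t$.

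**Theorem 2 (weak driving).** *These limits exist, and the following statements hold.*

*(i) $2q(t)-q(2t)\le b(t)\le2q(t)$.*

*(ii) For every $z\ge1$, $b(t)\asymp t^{1/z}$ if and only if $q(t)\asymp t^{1/z}$.*

*(iii) If $\varepsilon=\gamma\mu^2t\le1/4$, then*

$$\Big|\frac{\ln2}{2}M_2(t)-\mu^2b(t)\Big|\le12\sqrt\varepsilon\,\mu^2\max_{s\le t}b(s).\tag{8}$$

Thus, if linear-response spin injection has exponent $1/z$, then $M_2(t)$ lies between two constant multiples of $\mu^2t^{1/z}$ throughout a window $C\le t\le c\mu^{-2}$. Theorem 2 does not compute $z$. The values $3/2$ and $2$ come from transport studies [10].

Two facts are used in both proofs.

*The two ends decouple.* Let $\rho_n(t)=2^{-n}\sigma_n(t)$ be the state of a chain of $n$ sites with only the left bath attached. Appendix B gives a velocity $v\ge3$ such that, for $n\ge vt$ and $L\ge2n$,

$$|M_2(L,t)-2M_2(\rho_n(t))|+|Q(L,t)-\mathrm{Tr}\,\rho_n(t)N|\le Ce^{-n/4}.\tag{9}$$

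*Each bath purifies at a bounded rate.* Write $\mathcal D_1^\mu=\mathcal D_1^0+2\gamma\mu Z_1\mathcal E$, where $\mathcal E$ keeps the Pauli strings that act as the identity on site 1. Let $w_z$ be the part of an operator $w$ made of strings containing $Z_1$. By Eq. (5), for all $w$ and $y$,

$$2\,\mathrm{Re}\langle w,\mathcal D_1^0w+2\gamma\mu Z_1\mathcal Ey\rangle\le-4\gamma\|w_z\|_2^2+4\gamma|\mu|\|w_z\|_2\|y\|_2\le\gamma\mu^2\|y\|_2^2.\tag{10}$$

The Hamiltonian conserves $\|\sigma\|_2$. Taking $w=y=\sigma$ shows that each bath increases $D$ at a rate of at most $\gamma\mu^2$. With Eq. (3), this proves the upper bound in Eq. (6).

## IV. Linear growth at fixed driving

Fix $t\ge1$, put $\ell=2\lceil vt\rceil$, and consider the one-bath chain of length $\ell$, with generator $\mathcal L$. Prepare a uniformly random $Z$-basis state, with magnetization $N_0$, evolve it, and measure its magnetization $N_t$. The outcome has the law of $N$ in $\rho_\ell(t)$, and $N_t-N_0$ is the counting variable of injected spin [11].

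**Proposition 2.** *For every $\Delta$, every $\gamma>0$, and every $0<\mu<1$,*

$$G:=\mathbb E\,e^{-\eta(N_t-N_0)/2}\le Ce^{-c\mu^4t}.\tag{11}$$

The mechanism is as follows. The energy current is conserved in the bulk [6], and its own current takes different values in the bath state and in the initial state. The edge must therefore either dissipate or emit energy current at a constant rate. Only injected magnetization can supply the free energy for either process. The mismatch is of order $\mu^2$, so linear response misses it.

*Proof.* **Step 1: the tilted generator.** Let $\Gamma A=e^{-\eta N/4}Ae^{-\eta N/4}$. Then $G=\tau(\Gamma e^{t\mathcal L}\Gamma^{-1}\mathbb 1)$. Since $(1\pm\mu)e^{\mp\eta}=\sqrt{1-\mu^2}$, we have $\Gamma\mathcal L\Gamma^{-1}=-i[H,\cdot]-\mathcal K_1^\mu$, with

$$\mathcal K^\mu A=\frac\gamma2\{\mathbb 1-\mu Z,A\}-\gamma\sqrt{1-\mu^2}\,(S^+AS^-+S^-AS^+).$$

The single-site map $\mathcal K^\mu$ is self-adjoint, with eigenvalues $0,\gamma,\gamma,2\gamma$. Its kernel is spanned by $\sqrt{\mathbb 1+\mu Z}$.

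We now add an unpolarized bath at site $\ell$. Set $\mathcal K=\mathcal K_1^\mu+\mathcal K_\ell^0$, and let $\psi$ solve

$$\dot\psi=-i[H,\psi]-\mathcal K\psi,\qquad\psi(0)=\mathbb 1.$$

The added bath lies outside the light cone, and Appendix B gives

$$|G-\tau(\psi(t))|\le Ce^{-\ell/4}.\tag{12}$$

Moreover, $\mathcal K\ge\gamma(1-\Pi)$, where $\Pi$ is the orthogonal projector onto operators of the form $\sqrt{\mathbb 1+\mu Z_1}\otimes B\otimes\mathbb 1_\ell$.

Let an operator $R$ act on other operators by left multiplication. Then $\Pi R\Pi$ is computed by substituting, in each Pauli string of $R$,

$$Z_1\to\mu,\qquad X_1,Y_1,X_\ell,Y_\ell,Z_\ell\to0.\tag{13}$$

**Step 2: an observable with a constant drift.** Define

$$e_j=\tfrac i2[h_j,h_{j+1}],\qquad I_j=X_jY_{j+1}-Y_jX_{j+1},$$

$$p_j=(1+\Delta^2)(X_jX_{j+1}+Y_jY_{j+1})+2\Delta Z_jZ_{j+1}.$$

Appendix C verifies that

$$i\Big[H,\sum_{j=1}^{\ell-2}e_j\Big]=2(p_1-p_{\ell-1}),\qquad i[H,I_1]=4(Z_1-Z_2)+i[h_2,I_1].\tag{14}$$

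For $\Delta\ne0$ choose

$$W=\frac1{4\Delta}\sum_{j=1}^{\ell-2}e_j+\frac\mu4I_1,\qquad R=i[H,W].$$

Every string in $[h_2,I_1]$ contains $X_1$ or $Y_1$. The substitution (13) therefore turns $R$ into $\mu Z_2+\mu(\mu-Z_2)=\mu^2$. For $\Delta=0$ choose instead $W=\frac\mu4\sum_{j=1}^{\ell-1}I_j$, for which $R=\mu(Z_1-Z_\ell)$. In both cases

$$\Pi R\Pi=\mu^2\Pi.\tag{15}$$

In both cases, too, $\|R\|\le C$, and $R$ is a sum of two terms supported within three sites of the two ends. Also $W=\sum_jW_j$, where $W_j$ is Hermitian, traceless, supported in $\{j,j+1,j+2\}$, and of norm at most $C$.

**Step 3: exponential decay.** We use an exponential conjugation in the manner of Combes and Thomas [12]. Let $F$ be supported within three sites of an end. Each commutator with $W$ extends the support by at most two sites, so

$$\|\mathrm{ad}_W^mF\|\le C^mm!\,\|F\|.$$

Hence, for $|\lambda|\le c$ and uniformly in $\ell$,

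$$e^{-\lambda W}Fe^{\lambda W}=F+\lambda[F,W]+O(\lambda^2\|F\|).$$

Apply this to the left factors in $\mathcal K$, and to $R$ in the identity

$$-ie^{-\lambda W}He^{\lambda W}=-iH-\int_0^\lambda e^{-uW}Re^{uW}du.$$

The operator $\chi=e^{-\lambda W}\psi$ then satisfies

$$\dot\chi=\big(-i[H,\cdot]-\mathcal K-\lambda R-\lambda[\mathcal K,W]+O(\lambda^2)\big)\chi.$$

The remainder is bounded uniformly in $\ell$ as a map in the norm $\|\cdot\|_2$. Both $-i[H,\cdot]$ and $[\mathcal K,W]$ are anti-self-adjoint, so they do not change $\|\chi\|_2$.

Put $\chi_\perp=(1-\Pi)\chi$ and take $\lambda>0$. By Eq. (15),

$$\langle\chi,(\mathcal K+\lambda R)\chi\rangle\ge\gamma\|\chi_\perp\|_2^2+\lambda\mu^2\|\chi\|_2^2-C\lambda\|\chi_\perp\|_2\|\chi\|_2\ge(\lambda\mu^2-C\lambda^2)\|\chi\|_2^2.$$

It follows that

$$|\tau(\psi(t))|=|\langle e^{\lambda W},\chi(t)\rangle|\le\|e^{\lambda W}\|_2\,\|e^{-\lambda W}\|_2\,e^{-(\lambda\mu^2-C\lambda^2)t}.$$

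Split $W$ into three sums $W^{(1)},W^{(2)},W^{(3)}$ according to $j$ modulo 3. The terms within each sum have disjoint supports. Convexity of $A\mapsto\tau(e^A)$ and Hoeffding's lemma give

$$\tau(e^{\pm2\lambda W})\le\tfrac13\sum_{i=1}^3\tau(e^{\pm6\lambda W^{(i)}})\le e^{C\lambda^2\ell}.$$

Since $\ell\le Ct$, we obtain $|\tau(\psi(t))|\le e^{-(\lambda\mu^2-C\lambda^2)t}$. Choosing $\lambda$ to be a small multiple of $\mu^2$ and using Eq. (12) proves Eq. (11). ∎

*Proof of Theorem 1.* For $\mu\le3/5$ we have $\mu\le\eta\le2\mu$. Jensen's inequality and Eq. (11) give

$$\mathrm{Tr}\,\rho_\ell(t)N=\mathbb E(N_t-N_0)\ge c\mu^3t-C/\mu.\tag{16}$$

With Eq. (9), this proves Eq. (7) for $L\ge2\ell$.

Next take $a=c_1\mu^3t$, with $c_1\le1$ small. The variable $N_0$ is a sum of $\ell$ independent signs, so

$$\Pr(N_t\le a)\le\Pr(N_t-N_0\le2a)+\Pr(N_0<-a)\le e^{\eta a}G+e^{-a^2/2\ell}\le Ce^{-c\mu^6t}.$$

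The channel $e^{t\mathcal L}$ fixes $e^{\eta N}$. It commutes with rotations about the $z$ axis, so $[\rho_\ell(t),N]=0$. Finally, $\tanh(\ln2)=3/5$, so $\eta\le\mathrm{artanh}\,\mu_0<\ln2$.

Proposition 1 therefore applies and gives $2^{-kM_2(\rho_\ell(t))}\le Ce^{-c\mu^6t}$. With Eq. (9), this is the lower bound in Eq. (6). The upper bound was proved in Sec. III. ∎

## V. Weak-driving limit

*Proof of Theorem 2.* Consider the one-bath chain of length $n$. Let $\mathcal L_0$ be its generator at $\mu=0$, and let $T_t=e^{t\mathcal L_0}$, which is a contraction in $\|\cdot\|_2$.

The response $x=\partial_\mu\sigma_n|_{\mu=0}$ solves $\dot x=\mathcal L_0x+2\gamma Z_1$ with $x(0)=0$. Since $\mathcal L_0N=-2\gamma Z_1$,

$$x(t)=(1-T_t)N.\tag{17}$$

Put $q_n=\langle N,x\rangle$ and $b_n=\|x\|_2^2$. By Appendix B, $q_n\to q$, and $b_n$ converges, uniformly on bounded time intervals. We prove (iii) first, which also identifies $\lim b_n$ with $b$.

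**Part (iii).** Let $y=\sigma_n-\mathbb 1$, $w=y-\mu x$, $B=\mu^2\max_{s\le t}b_n(s)$, and $\omega=\max_{s\le t}\|w(s)\|_2$. Then

$$\dot w=\mathcal L_0w+2\gamma\mu Z_1\mathcal Ey,\qquad w(0)=0.$$

Equation (10) gives $\omega\le\sqrt\varepsilon(\sqrt B+\omega)$, and hence $\omega\le2\sqrt{\varepsilon B}\le\sqrt B$. For $u=\|y(t)\|_2^2=A_2-1$ it follows that

$$|u-\mu^2b_n(t)|\le\omega(2\sqrt B+\omega)\le6\sqrt\varepsilon B,\qquad u\le4B.$$

Also $u\le e^\varepsilon-1\le2\varepsilon$ by Sec. III, and $1\le A_4\le1+u^2$. Therefore

$$0\le u-\ln(A_2/A_4)\le\tfrac32u^2\le12\varepsilon B\le6\sqrt\varepsilon B.$$

Adding the two errors and letting $n\to\infty$ with Eq. (9) proves Eq. (8).

**Part (i).** The contraction property $\|N-x\|_2\le\|N\|_2$ is the inequality $b_n\le2q_n$.

Because $H$ is real in the $Z$ basis, transposition turns $T_s$ into $T_s^\dagger$. Thus $(1-T_s^\dagger)N=x(s)^{\mathsf T}$, and

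$$q_n(s)+q_n(t)-q_n(s+t)=\langle N,(1-T_s)(1-T_t)N\rangle=\langle x(s)^{\mathsf T},x(t)\rangle.$$

The relation $x(s+t)=x(s)+T_sx(t)$ implies $\|x(mt)\|_2\le m\|x(t)\|_2$ for positive integers $m$. Set $s=mt$, apply the Cauchy-Schwarz inequality, and sum over $m=1,\dots,K-1$. In the limit $n\to\infty$,

$$Kq(t)-q(Kt)\le\tfrac12K(K-1)\,b(t).\tag{18}$$

The case $K=2$ completes (i).

**Part (ii).** We have $q_n\le\sqrt{nb_n}$. Taking $n=\lceil vt\rceil$ and using Appendix B gives

$$q(t)\le C\sqrt{t\,b(t)}+C\qquad(t\ge1).\tag{19}$$

For $z=1$, Eq. (19) and $b\le2q$ prove both implications.

Let $z>1$, and suppose that $c\,t^{1/z}\le q\le Ct^{1/z}$ at large $t$. Choose $K$ with $cK-CK^{1/z}>0$. Then Eq. (18) and $b\le2q$ give $b\asymp t^{1/z}$.

Conversely, suppose that $b\asymp t^{1/z}$. Then $q\ge b/2$, and $q(t)/t\to0$ by Eq. (19). Telescoping and using (i),

$$q(t)=\sum_{m\ge0}\frac{2q(2^mt)-q(2^{m+1}t)}{2^{m+1}}\le\sum_{m\ge0}\frac{b(2^mt)}{2^{m+1}}\le Ct^{1/z}.$$

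This proves (ii). ∎

This proof does not use integrability. It applies to each edge of any chain with uniformly bounded, real, $N$-conserving nearest-neighbor terms, including disordered chains.

## VI. Mean-field approximation for magic

The mean-field magic of Ref. [2] is Eq. (2) evaluated on the product of the single-site marginals. The transverse magnetizations vanish by symmetry. With $m_j=\mathrm{Tr}\,\rho Z_j$,

$$M_2^{\rm MF}=\sum_j\log_2\frac{1+m_j^2}{1+m_j^4}.$$

**Corollary.** *Under the assumptions of Theorem 1, $c\mu^6t-C\le M_2^{\rm MF}\le C\mu^2t$.*

*Proof.* Define

$$\varphi(m)=\tfrac{1+m}2\ln(1+m)+\tfrac{1-m}2\ln(1-m)\ge m^2/2.\tag{20}$$

Let $S$ be the von Neumann entropy. Subadditivity and $S\ge-\ln\mathrm{Tr}\rho^2$ give $\sum_j\varphi(m_j)\le L\ln2-S\le D\le2\gamma\mu^2t$. This implies the upper bound.

For the lower bound, take the one-bath chain of length $\ell$ and let $Q_\ell=\sum_jm_j$. Relative entropy with respect to the stationary state proportional to $e^{\eta N}$ cannot increase. Hence

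$$\sum_j\varphi(m_j)\le\ell\ln2-S\le\eta Q_\ell.$$

Choose $m_*<1$ with $\varphi(m_*)>\mathrm{artanh}\,\mu_0$. At most $\eta Q_\ell/\varphi(m_*)\le(1-c)Q_\ell$ sites have $|m_j|>m_*$. The other sites therefore carry magnetization at least $cQ_\ell$, and each contributes at least $cm_j^2$ to $M_2^{\rm MF}$. By the Cauchy-Schwarz inequality, $M_2^{\rm MF}\ge cQ_\ell^2/\ell$.

Equation (16) now gives the lower bound. By Eq. (B1), the first $\ell$ magnetizations of the two-bath chain differ from these by at most $Ce^{-\ell/2}$ each, and all remaining terms of $M_2^{\rm MF}$ are nonnegative. ∎

## VII. Conclusions

In the boundary-driven XXZ chain, the limits of weak driving and long time do not commute when spin transport is slower than ballistic. At vanishing driving, $M_2$ has exactly the exponent of spin injection. At every fixed $0<\mu<3/5$, the entropy, its mean-field approximation, and the injected magnetization all grow linearly, whatever the anisotropy.

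For $z>1$, the law $M_2\sim\mu^2t^{1/z}$ holds at least up to times of order $\mu^{-2}$, which is consistent with the weak-driving data of Ref. [2]. By Eq. (6), it fails once $t\gg\mu^{-4z/(z-1)}$.

We have not located the crossover within this range, and we do not claim that the power $\mu^6$ is optimal. Our lower bounds do not cover the steady state of the finite chain. For $3/5\le\mu<1$, Proposition 2 still gives ballistic injection, but the growth of $M_2$ remains open.

## Appendix A: Magic from the second law

We prove Proposition 1. The ingredients are the self-convolution of qubit states [13], the two-point method of Bonami and Beckner [14], and a Rényi form of the second law [15]. We derive each in the form needed.

With $\varphi$ from Eq. (20), let

$$\kappa_r=\inf_{0<m\le1}\varphi(m)/m^r.$$

For $r\ge2$ we have $\kappa_r\ge1/2$. For any $m_0<1$ we also have $\kappa_r\ge\min\{\frac12m_0^{2-r},\varphi(m_0)\}$. Hence $\kappa_r\to\varphi(1)=\ln2$ as $r\to\infty$. Fix $r=2k+1\ge5$ such that $\kappa:=\kappa_r>\eta_0$.

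### 1. The convolved state

Define

$$\Lambda(A)=2^{-n}\sum_{P'}\mathrm{Tr}(\rho P'\rho P')\,P'AP'.$$

The coefficients are nonnegative, so $\Lambda$ is a positive map. Orthogonality of the commutation signs of Pauli strings gives $\Lambda(P)=c_P^2P$. Therefore

$$g:=\Lambda^k(\sigma)=\sum_Pc_P^rP$$

satisfies $0\le g\le A_2\mathbb 1$ and $\tau(g)=1$. Jensen's inequality for the probabilities $c_P^2/A_2$ gives

$$2^{-kM_2}=(A_4/A_2)^k\le A_{2k+2}/A_2=\tau(\sigma g)/A_2.\tag{A1}$$

Choose a common eigenbasis $|i\rangle$ of $\sigma$ and $N$, with eigenvalues $\sigma_i$ and $N_i$. Put $g_i=\langle i|g|i\rangle$. Let $\mathrm{Pr}_\rho$ and $\mathrm{Pr}_g$ be the distributions with weights $2^{-n}\sigma_i$ and $2^{-n}g_i$.

The contribution of a set $\Omega$ of indices to the right side of Eq. (A1) obeys

$$\frac{2^{-n}}{A_2}\sum_{i\in\Omega}\sigma_ig_i\le\min\Big\{\mathrm{Pr}_\rho(\Omega),\ \sqrt{\mathrm{Pr}_g(\Omega)},\ e^{-D}\max_{i\in\Omega}\sigma_i\Big\}.\tag{A2}$$

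The first bound uses $g_i\le A_2$, and the third uses $\tau(g)=1$. The second follows from the Cauchy-Schwarz inequality, $\tau(\sigma^2)=A_2$, and $g_i^2\le A_2g_i$.

### 2. The convolved state has little magnetization

We claim that, for $u>0$,

$$\mathrm{Pr}_g(N\ge D/\kappa+u)\le e^{-u^2/2n}.\tag{A3}$$

For $0<\theta<1$ define $p$ by $1-1/p=\theta/(r\kappa)$, so that $1<p<2$. In this subsection, $\|\cdot\|_p$ refers to the uniform measure on signs.

For a random sign $s$ and $0\le m\le1$, Jensen's inequality with weights $(1+ms)/2$ gives

$$\ln\|1+ms\|_p\ge(1-1/p)\varphi(m)\ge\theta m^r/r\ge\tfrac1r\ln(1+\theta m^r).$$

Thus $|\alpha|^r+\theta|\beta|^r\le\|\alpha+\beta s\|_p^r$ for real $|\beta|\le|\alpha|$. The same holds for $|\beta|>|\alpha|$, since exchanging $\alpha$ and $\beta$ then increases the left side and leaves the right side unchanged.

Now let $f(s)=\sum_{V\subseteq\{1,\dots,n\}}\hat f(V)\prod_{j\in V}s_j$ be a real function. Apply the two-point inequality to $s_n$. Since $p\le r$, Minkowski's inequality allows the $L^p$ norm over $s_n$ to be moved outside the weighted $\ell^r$ norm over the remaining Fourier indices. Induction on $n$ yields

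$$\sum_V\theta^{|V|}|\hat f(V)|^r\le\|f\|_p^r.$$

Take $f(s)=\langle s|\sigma|s\rangle$. Its Fourier coefficients are $c_{Z_V}$, where $Z_V=\prod_{j\in V}Z_j$. It satisfies $\|f\|_1=1$ and $\|f\|_2^2\le e^D$. Hölder's inequality gives

$$\|f\|_p^r\le\|f\|_2^{2r(1-1/p)}\le e^{\theta D/\kappa}.$$

For $\lambda>0$ and $\theta=\tanh\lambda\le\lambda$, we conclude that

$$\tau(ge^{\lambda N})=\cosh^n\!\lambda\,\sum_V\theta^{|V|}c_{Z_V}^r\le e^{n\lambda^2/2+\lambda D/\kappa}.$$

Markov's inequality with $\lambda=u/n$ proves Eq. (A3).

### 3. Large eigenvalues require large magnetization

We claim that, for $u>0$,

$$\mathrm{Pr}_\rho\big(\sigma_i>e^{\eta(N_i+u)}\big)\le e^{-u^2/2n}.\tag{A4}$$

For $Z$-basis states $|s\rangle$ put $\pi(i|s)=\langle i|\Phi(|s\rangle\langle s|)|i\rangle$. Then

$$\sum_i\pi(i|s)=1,\qquad\sum_s\pi(i|s)=\sigma_i,\qquad\sum_s\pi(i|s)e^{\eta(N_s-N_i)}=1.$$

The last two identities express $\sigma_ie^{-\eta N_i}$ as an average of $e^{-\eta N_s}$. For $\beta>0$, convexity of the power $1+\beta$ gives

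$$\sigma_i^{1+\beta}e^{-\beta\eta N_i}\le\sum_s\pi(i|s)e^{-\beta\eta N_s}.$$

Summing over $i$,

$$2^{-n}\sum_i\sigma_i\big(\sigma_ie^{-\eta N_i}\big)^\beta\le\cosh^n(\beta\eta)\le e^{n\beta^2\eta^2/2}.$$

Markov's inequality with $\beta\eta=u/n$ proves Eq. (A4).

### 4. Combining the bounds

Suppose first that $D\le\kappa a/2$. Use the first bound in Eq. (A2) on $\{N\le a\}$ and the second on $\{N>a\}$. By Eq. (A3) with $u=a/2$,

$$\tau(\sigma g)/A_2\le\mathrm{Pr}_\rho(N\le a)+e^{-a^2/16n}.$$

Suppose next that $D>\kappa a/2$, and put $u=(1-\eta_0/\kappa)D/(3\eta)$. We cover all indices by three sets.

1. The indices with $\sigma_i\le e^{D-\eta u}$ contribute at most $e^{-\eta u}$, by the third bound in Eq. (A2).
2. The indices with $\sigma_i>e^{\eta(N_i+u)}$ contribute at most $e^{-u^2/2n}$, by the first bound and Eq. (A4).
3. Every other index satisfies $N_i>D/\eta-2u\ge D/\kappa+u$. These indices contribute at most $e^{-u^2/4n}$, by the second bound and Eq. (A3).

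Here $u\ge\eta u\ge ca$ and $a\le n$, so the total is at most $3e^{-ca^2/n}$. Together with Eq. (A1), the two cases prove Eq. (4). ∎

## Appendix B: Decoupling of the two ends

We use the following standard form of the Lieb-Robinson bound [16]. Let $F$ act on an end site, and let $H'$ be the restriction of $H$ to the $n$ sites at that end. There are constants $C$ and $v_0$, independent of $L$ and $n$, such that

$$\|e^{-iHu}Fe^{iHu}-e^{-iH'u}Fe^{iH'u}\|\le C\|F\|e^{v_0|u|-n}.$$

Let each of $\mathcal A$ and $\mathcal B$ be zero, or $-\mathcal K^\mu$ with $0\le\mu<1$, or $\mathcal D^\mu$ with complex $|\mu|\le1$. Each has the form $\sum_aF_a(\cdot)E_a$ with $\sum_a\|F_a\|\|E_a\|\le6\gamma$. On a chain of $L$ sites define

$$\psi_L^{\mathcal A,\mathcal B}(t)=e^{t(-i[H,\cdot]+\mathcal A_1+\mathcal B_L)}\mathbb 1.$$

We claim that there is a $v\ge3$ such that, for $n\ge vt$ and $L\ge2n$,

$$\big\|\psi_L^{\mathcal A,\mathcal B}(t)-\psi_n^{\mathcal A,0}(t)\otimes\mathbb 1\otimes\psi_n^{0,\mathcal B}(t)\big\|\le Ce^{-n/2}.\tag{B1}$$

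To prove this, put $\hat\psi(s)=e^{-iH(t-s)}\psi_L^{\mathcal A,\mathcal B}(s)e^{iH(t-s)}$. This operator starts at $\mathbb 1$ and ends at $\psi_L^{\mathcal A,\mathcal B}(t)$. It obeys

$$\partial_s\hat\psi=\sum_aF_a(s)\hat\psi E_a(s),$$

where the sum covers both ends and $F_a(s)$, $E_a(s)$ are conjugated by $e^{-iH(t-s)}$.

The tensor product in Eq. (B1) arises in the same way, with $H$ replaced by the Hamiltonian of the two end blocks. Both generators have norm at most $12\gamma$, and they differ by at most $Ce^{v_0t-n}$. By Duhamel's formula, the solutions differ by at most $Cte^{(12\gamma+v_0)t-n}$. Any $v\ge2(12\gamma+v_0+1)$ gives Eq. (B1).

We draw three consequences.

*Equation (9).* Take $\mathcal A=\mathcal D^\mu$ and $\mathcal B=\mathcal D^{-\mu}$. The right block is the reflected and spin-flipped copy of the left one, so the product state has entropy $2M_2(\rho_n)$. The quantities $A_2^{1/2}$ and $A_4^{1/4}$ are norms of the Pauli vector and are at least 1. When $\sigma$ changes by $\delta\sigma$, each changes by at most $\|\delta\sigma\|_2\le\|\delta\sigma\|$. This bounds the change in $M_2$. For $Q$, integrate the error in $\mathrm{Tr}\,\rho Z_1$ over time, and note that $Q=\mathrm{Tr}\,\rho_nN$ in the one-bath chain.

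*Equation (12).* Take $L=\ell$, $n=\ell/2$, and $\mathcal A=-\mathcal K^\mu$. Compare the choices $\mathcal B=0$ and $\mathcal B=-\mathcal K^0$. In both cases $\psi_n^{0,\mathcal B}=\mathbb 1$.

*The infinite chain.* With $\mathcal B=0$, Eq. (B1) shows that $\sigma_n(t)$ converges in norm, uniformly for complex $|\mu|\le1$, with error at most $Ce^{-n/2}$ for $n\ge vt$. Each $\sigma_n$ is analytic in $\mu$, so Cauchy's estimate gives the same bound for $x=\partial_\mu\sigma_n|_{\mu=0}$. Hence $\sqrt{b_n}$ converges with error $Ce^{-n/2}$. Likewise $q_n=2\gamma\int_0^t(1-\langle Z_1,x\rangle)\,ds$ converges to $\partial_\mu Q(t)|_{\mu=0}=q(t)$ with error $Cte^{-n/2}$.

## Appendix C: Boundary terms of the energy current

Write $(P^x,P^y,P^z)=(X,Y,Z)$ and $(J_x,J_y,J_z)=(1,1,\Delta)$. For each permutation $(a,b,d)$ of $(x,y,z)$,

$$i[h_1,P_1^aP_2^b]=2\epsilon_{abd}\,(J_bP_1^d-J_aP_2^d).\tag{C1}$$

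This gives $i[h_1,I_1]=4(Z_1-Z_2)$, and hence the second identity in Eq. (14).

Next, $e_1=\sum\epsilon_{abd}J_aJ_dP_1^aP_2^bP_3^d$, where sums run over permutations. By Eq. (C1),

$$i[h_1,e_1]=2\sum\big(J_aJ_bJ_d\,P_1^dP_3^d-J_a^2J_d\,P_2^dP_3^d\big),$$

$$i[h_2,e_1]=2\sum\big(J_aJ_d^2\,P_1^aP_2^a-J_aJ_bJ_d\,P_1^aP_3^a\big).$$

The terms on sites 1 and 3 cancel, leaving $i[h_j+h_{j+1},e_j]=2(p_j-p_{j+1})$.

The remaining commutators cancel in pairs. Indeed, the Jacobi identity and $[h_{j-1},h_{j+1}]=0$ give

$$[h_{j-1},e_j]+[h_{j+1},e_{j-1}]=0.$$

Summing over $j$ proves the first identity in Eq. (14).

For $\Delta=0$,

$$i[h_2,I_1]=-2(X_1Z_2X_3+Y_1Z_2Y_3)=-i[h_1,I_2].$$

Therefore $i[H,\sum_jI_j]=4(Z_1-Z_\ell)$, as used in Sec. IV.

## References

[1] L. Leone, S. F. E. Oliviero, and A. Hamma, Phys. Rev. Lett. **128**, 050402 (2022).

[2] D. Sticlet, B. Dóra, D. Szombathy, G. Zaránd, and C. P. Moca, *Nonstabilizerness in open XXZ spin chains: Universal scaling and dynamics*, arXiv:2504.11139.

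[3] E. Tirrito, P. S. Tarabunga, D. S. Bhakuni, M. Dalmonte, P. Sierant, and X. Turkeshi, *Universal spreading of nonstabilizerness and quantum transport*, arXiv:2506.12133.

[4] Z. Xiao and S. Ryu, *Diffusive dynamics of nonstabilizerness*, arXiv:2606.13606.

[5] M. Xu and L. Pan, *Autonomous steady-state quantum magic under local noise*, arXiv:2611.02095.

[6] X. Zotos, F. Naef, and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997).

[7] S. Gopalakrishnan, R. Vasseur, and B. Ware, Proc. Natl. Acad. Sci. USA **116**, 16250 (2019).

[8] J. J. Mendoza-Arenas, S. Al-Assam, S. R. Clark, and D. Jaksch, arXiv:1303.6353.

[9] P. Martinez-Azcona, M. Sarkis, A. Tkatchenko, and A. Chenu, arXiv:2507.08676.

[10] M. Žnidarič, Phys. Rev. Lett. **106**, 220601 (2011); M. Ljubotina, M. Žnidarič, and T. Prosen, Phys. Rev. Lett. **122**, 210602 (2019).

[11] M. Esposito, U. Harbola, and S. Mukamel, Rev. Mod. Phys. **81**, 1665 (2009).

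[12] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[13] K. Bu, W. Gu, and A. Jaffe, *Stabilizer testing and magic entropy via quantum Fourier analysis*, arXiv:2306.09292.

[14] A. Bonami, Ann. Inst. Fourier **20**, 335 (1970); W. Beckner, Ann. Math. **102**, 159 (1975).

[15] F. Brandão, M. Horodecki, N. Ng, J. Oppenheim, and S. Wehner, Proc. Natl. Acad. Sci. USA **112**, 3275 (2015).

[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, Y. Ogata, and R. Sims, J. Stat. Phys. **124**, 1 (2006).
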